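\documentclass[twocolumn,a4paper,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Can a Single Quantum Level Determine the Topology of a Flat Universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bound particle is sensitive to the global shape of space through the tail of its wavefunction. Paraskevas and Perivolaropoulos computed the resulting energy shift for a 3D Dirac delta potential at the center of a cubic 3-torus and of a cubic half-turn space, and proposed its leading coefficient $C_\Gamma$ as a signature of topology. We treat all eighteen flat topologies, with arbitrary shape and arbitrary position of the potential, and we solve the inverse problem. The shift is obtained with an explicit error bound that is uniform over all cases. Its leading coefficient does not identify the topology: each of the ten compact topologies realizes all the values $C_\Gamma=2,4,\dots,12$, and at the center of the cubic half-turn space the value is $6$ rather than $4$. The information lies in the dependence on position. We prove that the bound-state energy, known at one epoch and for one unknown coupling on an arbitrarily small region, determines the coupling and determines space up to isometry, unless space is a quotient by pure translations. In that case the energy is independent of position, and its variation with the scale factor determines space. The result covers the pair of flat spaces that the full Laplace spectrum cannot separate. With probability one, eleven readings at random points can replace the region. These statements concern exact data, and at the present epoch the shifts are far too small to observe.
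\end{abstract}

\maketitle

\section{Introduction}

The Einstein equations are local, and a spatially flat solution is compatible with eighteen different spatial topologies, $E_1$--$E_{18}$~\cite{LL,Riazuelo}. Observational searches rely on signals that have crossed the whole space, such as matched circles and anisotropic correlations in the cosmic microwave background~\cite{Cornish,COMPACT}. One may ask whether an experiment confined to a small laboratory could, in principle, make the same distinction.

Local quantities do depend on topology. The Newtonian potential is modified by a compact direction~\cite{Floratos}, and the Casimir stress tensor acquires a topological contribution~\cite{Negro}. Bound states in a periodic box have exponentially small energy shifts, first derived by L\"uscher~\cite{Luscher} (see also~\cite{Konig}).

Paraskevas and Perivolaropoulos~\cite{PP} applied this last effect to cosmic topology. For a particle of mass $m$ bound by a delta potential with renormalized coupling $g_R$, placed at the center of a cube of side $L\gg g_R$, they found
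\begin{equation}\label{PPformula}
E\simeq-\frac{\hbar^2}{2mg_R^2}\Bigl(1+C_\Gamma\frac{2g_R}{L}e^{-L/g_R}\Bigr),
\end{equation}
with $C_\Gamma=6$ for the 3-torus ($E_1$) and $C_\Gamma=4$ for the half-turn space ($E_2$). They left open the values of $C_\Gamma$ for the other flat topologies.

Whether such data determine the space is an inverse spectral problem. The full Laplace spectrum determines a flat 3-torus~\cite{Schiemann}. Rossetti and Conway~\cite{RC} showed that it determines every compact flat 3-manifold with one exception up to scale: a quarter-turn space and a Hantzsche--Wendt space are isospectral~\cite{DR}. Wyman and Xi~\cite{WX} asked whether spectral data at a point, at all frequencies, locate that point in a known manifold, and this holds on flat Klein bottles~\cite{WWX}.

Other inverse results are closer to our setting. The two-point Green function on an open set determines a compact analytic manifold with boundary~\cite{LU}. Liu~\cite{Liu} studies the recovery of a cavity from the regular part of the Helmholtz Green function on the diagonal. Zhao, Qi and Chen~\cite{ZQC} recover a one-dimensional potential from the lowest eigenvalue of a delta interaction whose position and strength are both varied. We will use one eigenvalue at one unknown strength, in a space that has no boundary and need not be compact.

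We address three questions:
\begin{itemize}
\item What is the level shift in a general flat topology, and how accurate is its leading approximation?
\item Does $C_\Gamma$, or even the exact level at one point, identify the topology?
\item If not, which local measurements of the level determine the topology and all of its length scales?
\end{itemize}

The paper is organized as follows. Section~\ref{sec2} lists the flat topologies in a convenient form. In Section~\ref{sec3} we derive the eigenvalue equation, bound the shift, classify $C_\Gamma$, and state the uniqueness theorem that is our main result. Section~\ref{sec4} treats the expanding Universe and finite sets of readings. The longer proofs are given in the Appendices.

\section{Mathematical Prerequisites}\label{sec2}

\subsection{The Eighteen Flat Topologies}

A complete flat 3-space is a quotient $\Sigma=\R^3/\Gamma$, where $\Gamma$ is a discrete group of isometries acting without fixed points. We write $\x=(x,y,z)$ and $\zeta=x+iy$, and denote by $\cL$ a lattice of translations of the $\zeta$ plane, of rank $0$, $1$ or $2$. By the classification of these groups~\cite{Wolf,Riazuelo,CR}, there are Cartesian coordinates (of either handedness) in which $\Gamma$ has one of the following forms.

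\begin{itemize}
\item \textbf{Class T} ($E_1$, $E_{11}$, untwisted $E_{16}$, $E_{18}$): $\Gamma$ consists of translations.

\item \textbf{Class S} ($E_2$--$E_5$, $E_{12}$, twisted $E_{16}$): $\Gamma$ is generated by $\cL$ and a corkscrew motion
\[
S(\zeta,z)=(e^{i\theta}\zeta,z+h),
\]
with $0<\theta\le\pi$, $h>0$ and $e^{i\theta}\cL=\cL$.

\item \textbf{Class G} ($E_7$, $E_9$, $E_{13}$, $E_{14}$, $E_{17}$): $\Gamma$ is generated by $\cL$, a glide reflection
\[
(\zeta,z)\mapsto(\zeta+w,-z),\qquad 2w\in\cL,\ w\notin\cL,
\]
and possibly a translation $(\zeta+\xi,z+c)$ with $c>0$, $2\xi\in\cL$ and $w+\xi\notin\cL$.

\item \textbf{Class D} ($E_6$, $E_8$, $E_{10}$, $E_{15}$): the generators send $(x,y,z)$ to
\begin{align*}
E_6:&\ (x+L_1,-y,-z),\ (-x,y+L_2,L_3-z),\\
E_{10}:&\ (x+L_1,-y,z),\ (-x,y+L_2,z+L_3),\\
E_{15}:&\ (x+L_1,-y,z),\ (-x,y,z+L_3).
\end{align*}
Adding the translation $(0,2L_2,0)$ to $E_{15}$ gives $E_8$. The translations in $\Gamma$ form the lattice $2L_1\Z\times2L_2\Z\times2L_3\Z$, without the middle factor for $E_{15}$.
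\end{itemize}

\subsection{Displacement Functions}

For $\gamma\neq1$ in $\Gamma$, let $d_\gamma(\x)=|\gamma\x-\x|$ and $q_\gamma=d_\gamma^2$. Then $q_\gamma$ is the polynomial
\begin{equation}\label{q}
q_\gamma(\x)=h_\gamma^2+s_\gamma^2\,\mathrm{dist}(\x,\Pi_\gamma)^2 .
\end{equation}
For a corkscrew motion of angle $\theta$, $\Pi_\gamma$ is the axis, $h_\gamma$ is the advance along it, and $s_\gamma=2|\sin(\theta/2)|$. For a glide reflection, $\Pi_\gamma$ is the mirror plane, $h_\gamma$ is the length of the glide, and $s_\gamma=2$. For a translation, $h_\gamma$ is its length and $s_\gamma=0$. We denote by $\cQ(\Gamma)$ the list of all $q_\gamma$, with multiplicities.

Let $\ell=\ell(\x)=\min_{\gamma\ne1}d_\gamma(\x)$. Open balls of radius $\ell/2$ about the points $\gamma\x$ are disjoint, so
\begin{equation}\label{count}
\#\{\gamma\ne1:d_\gamma(\x)\le r\}\le(1+2r/\ell)^3-1 .
\end{equation}

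We will also evaluate $q_\gamma$ at complex points. If $A$ is the linear part of $\gamma$, then $\|A-1\|=s_\gamma\le2$. For a complex vector $\mathbf v$ this gives $|q_\gamma(\x+\mathbf v)-q_\gamma(\x)|\le4|\mathbf v|d_\gamma(\x)+4|\mathbf v|^2$. Hence $\re q_\gamma(\x+\mathbf v)>0$ for $|\mathbf v|\le\ell/8$. Wherever $\re q_\gamma\ge0$, the principal square root satisfies
\begin{equation}\label{cplx}
\Bigl|\sqrt{q_\gamma(\x+\mathbf v)}-d_\gamma(\x)\Bigr|\le4|\mathbf v|+4|\mathbf v|^2/\ell .
\end{equation}

\section{A Dirac Delta Potential in All Flat Topologies}\label{sec3}

\subsection{The Equation for the Energy Eigenvalue}

The renormalized delta potential at $\x$ is defined by the boundary condition~\cite{Albeverio}
\begin{equation}\label{BP}
\Psi(\mathbf y)\propto\frac1r-\frac1{g_R}+o(1),\qquad r=|\mathbf y-\x|\to0,
\end{equation}
with $g_R>0$. The condition is local, so $g_R$ has the same meaning in every topology. We write $E=-\hbar^2\kappa^2/2m$ with $\kappa>0$, and $\alpha=1/g_R$.

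Up to normalization, a bound state solves $(-\nabla^2+\kappa^2)\Psi=4\pi\delta_\x$ on $\Sigma$. Since $-\nabla^2\ge0$, the only square-integrable solution is the image sum
\[
\Psi(\mathbf y)=\sum_{\gamma\in\Gamma}\frac{e^{-\kappa|\mathbf y-\gamma\x|}}{|\mathbf y-\gamma\x|},
\]
which converges by Eq.~\eqref{count}. Expanding at $\mathbf y=\x$ and using Eq.~\eqref{BP}, we obtain
\begin{equation}\label{secular}
\kappa-F(\kappa,\x)=\alpha,\qquad
F(\kappa,\x)=\sum_{\gamma\ne1}\frac{e^{-\kappa d_\gamma(\x)}}{d_\gamma(\x)} .
\end{equation}
This is the flat case of the standard equation for a point interaction on a manifold~\cite{AET,BGP}. Its dependence on position in bounded domains is studied in~\cite{EM}.

Since $F\ge0$ and $\partial_\kappa F\le0$, Eq.~\eqref{secular} has exactly one root $\kappa(\x)$, and $\kappa(\x)\geq\alpha$. Equations~\eqref{count} and~\eqref{cplx} show that $F$ is real analytic. By the implicit function theorem, $\kappa(\x)$ is real analytic on all of $\R^3$.

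\subsection{A Uniform Estimate of the Shift}

Following~\cite{PP}, we measure the shift by $\eta=g_R^2\kappa^2-1$. For nontrivial $\Gamma$, define
\[
\eta_1=2g_RF(\alpha,\x),\qquad W=\sum_{\gamma\ne1}e^{-\alpha d_\gamma(\x)} .
\]
The function $F$ is decreasing and convex in $\kappa$, with slope $-W$ at $\kappa=\alpha$. Equation~\eqref{secular} therefore gives
\[
F(\alpha,\x)-(\kappa-\alpha)W\le\kappa-\alpha\le F(\alpha,\x),
\]
and so, for all values of the parameters,
\begin{equation}\label{bounds}
\frac{\eta_1}{1+W}\le\eta\le\eta_1+\frac{\eta_1^2}{4}.
\end{equation}
For $\ell\ge g_R$ we have $\eta_1\le2W$. Summation by parts with Eq.~\eqref{count} gives
\[
W\le e^{-\ell/g_R}\int_0^\infty[(3+2t)^3-1]e^{-t}dt=200\,e^{-\ell/g_R}.
\]
Thus, for every nontrivial topology, shape and position,
\begin{equation}\label{uniform}
|\eta/\eta_1-1|\le200\,e^{-\ell/g_R}\qquad(\ell\ge g_R).
\end{equation}
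If the space is enlarged at fixed shape and relative position, the nearest images dominate $\eta_1$. Equation~\eqref{PPformula} then holds with $L$ replaced by $\ell$ and
\begin{equation}\label{C}
C_\Gamma(\x)=\#\{\gamma\ne1:d_\gamma(\x)=\ell(\x)\}.
\end{equation}

\subsection{The Coefficient $C_\Gamma$}

\subsubsection{Comparison with the 3-torus and half-turn results}

For the cubic 3-torus the images are at displacements $\mathbf nL$, $\mathbf n\in\Z^3$. Equation~\eqref{secular} reduces to the equation of~\cite{PP}, and $C_\Gamma=6$, in agreement with~\cite{Luscher}.

For the half-turn space built on a cube of side $L$, we have $\cL=L\Z^2$, $\theta=\pi$ and $h=L$. The displacements are $\mathbf nL$ for even $n_z$, and $\mathbf nL-(2x,2y,0)$ for odd $n_z$. On a corkscrew axis, and in particular at the center of the cube, they form the full cubic lattice. The level there is \emph{exactly} that of the 3-torus, and $C_\Gamma=6$. Off the axes, $C_\Gamma=4$.

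The half-turn equation of~\cite{PP} contains only the terms with even $n_z$. It is the equation for a torus with sides $L,L,2L$, which accounts for the value $4$ reported there for the center.

\subsubsection{The possible values}

The elements $\gamma$ and $\gamma^{-1}$ are distinct and have the same displacement, so $C_\Gamma$ is even. It counts equal non-overlapping balls touching a given one, so $C_\Gamma\le12$~\cite{SvdW}. For compact spaces there is no further restriction, as we show in Appendix~\ref{appA}:
\begin{itemize}
\item Each of $E_1,\dots,E_{10}$ realizes every value $C_\Gamma=2,4,6,8,10,12$ for a suitable shape and position.
\item In each of them, except possibly $E_5$, the shape and position can be chosen so that the images form a face-centered cubic lattice. These nine spaces then have the same level for every $g_R$.
\end{itemize}
Hence $C_\Gamma$ alone excludes no compact topology, and even the exact level at one point need not identify it.

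\subsection{Recovering Space from the Level}

We now let the potential move within a small laboratory. Two candidate universes are compared by using the Cartesian coordinates of the laboratory on both covering spaces.

\medskip\noindent\textbf{Theorem:} \emph{Let $\Gamma$ and $\Gamma'$ be discrete groups of isometries of $\R^3$ without fixed points, not both of class T, and let $g_R,g_R'>0$. Suppose that the bound-state energies for $(\Gamma,g_R)$ and $(\Gamma',g_R')$ agree at all points of a nonempty open set. Then $g_R=g_R'$, and $\R^3/\Gamma$ is isometric to $\R^3/\Gamma'$. The two groups also have the same corkscrew axes and glide planes.}
\medskip

The theorem follows from Lemmas II and III of Appendix~\ref{appB}. No relation between $g_R$, the size of space and the size of the open set is assumed. In particular, the level separates the isospectral pair of~\cite{DR}.

The difficulty is that the data give $F$ only on the graph $\kappa=\kappa(\x)$. On a compact space $\kappa(\x)$ is bounded, so the exponentials in Eq.~\eqref{secular} cannot be separated by their decay rates. We therefore continue the position of the potential to complex values, toward the nearest point at which one displacement vanishes. A reflection symmetry (Lemma I) keeps the equation real along the path, and a parity argument shows that the level can be followed to its end. There $\kappa\to\infty$, and the images can be read off one at a time.

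The theorem also shows that \emph{the level is constant on an open set if and only if $\Gamma$ is of class T}. For class T, $F$ does not depend on $\x$. Conversely, a constant level agrees with the level of $\R^3$ at the coupling $g_R'=1/\kappa$, which the theorem forbids in the other classes. The exception for class T is thus unavoidable, and the data reveal when it occurs.

\section{Relevance to Cosmological Scales}\label{sec4}

We take the identifications to be fixed in comoving coordinates, so that physical displacements are proportional to the scale factor $a$. The coupling $g_R$ is a fixed physical length, and $E$ is the instantaneous eigenvalue on a slice of constant cosmic time.

\subsection{Homogeneous Spaces}

For class T, let $F$ be built from the comoving translations and put $k=a\kappa$. Equation~\eqref{secular} becomes
\begin{equation}\label{epoch}
g_R\,[k-F(k)]=a .
\end{equation}
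Here $k$ increases continuously with $a$. The level over any interval of $a$ therefore gives the left side on an interval of $k$, and by analyticity for all $k>0$. Its slope at infinity is $g_R$. The successive decay rates of $F$ give the lengths of the translations, with multiplicities.

The growth of the number of translations gives the rank of the lattice. The lengths then determine the lattice up to isometry. This is classical in rank at most two, and is Schiemann's theorem in rank three~\cite{Schiemann}. Together with our theorem, this shows that \emph{the level in an arbitrarily small region, during an arbitrarily short period of expansion, determines every flat universe up to isometry}.

\subsection{Finitely Many Readings}

The open set can be replaced by finitely many points. We count the parameters on which $\cQ(\Gamma)$ depends in the laboratory frame.
\begin{itemize}
\item Class T has at most $6$ for the shape.
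\item Class S has at most $4$ for the shape and $5$ for the placement, since translation along the axes has no effect.
\item Class G has at most $4$ for the shape and $3$ for the placement, since motions within the planes have no effect.
\item Class D has at most $3$ for the shape and $6$ for the placement.
\end{itemize}
Including $g_R$, the candidate levels form finitely many smooth families with at most $10$ parameters each.

Fix the true universe, the true coupling and a ball $U$. By Lemma IV, for almost every choice of \emph{eleven} points in $U$, any candidate that reproduces the eleven energies reproduces the level on all of $U$. These readings determine the space up to isometry, or else show that it is of class T. In the latter case there are at most $7$ parameters, and almost every choice of eight epochs determines the space.

\subsection{Size of the Effect}

If $g_R$ is the Bohr radius and $\ell\gtrsim10^{26}\,$m today, then $\ell/g_R\gtrsim10^{36}$. By Eq.~\eqref{uniform} the shift is unobservable in every flat topology, as found in~\cite{PP} for two of them. With fixed comoving identifications, $\ell\sim g_R$ requires $a\lesssim10^{-36}$.

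At earlier times topology dominates the level. Let $\kappa_*\propto1/a$ be the root of $\kappa=F(\kappa,\x)$. Monotonicity of $F$ gives $\kappa_*<\kappa<\kappa_*+1/g_R$, so that $\eta$ grows as $a^{-2}$ when $a\to0$.

\section{Conclusion}

We have extended the bound-state calculation of~\cite{PP} to all eighteen flat topologies, all shapes and all positions, with the uniform error bound~\eqref{uniform}. The coefficient $C_\Gamma$ counts nearest images and takes the same six values in each compact topology.

The level itself carries the full geometric information. Its values on an arbitrarily small region, at one epoch and one unknown coupling, determine a flat space up to isometry unless the space is a quotient by translations. For those spaces its dependence on the scale factor does so. Generically, eleven points, and if necessary eight epochs, are enough.

These are uniqueness results for exact data in a toy model, and we have not proved stability under measurement errors. Natural extensions are a stability estimate for $\ell\sim g_R$, potentials of finite range, and spherical or hyperbolic spaces. In the last case a substitute for Lemma I would be needed.

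\section*{Data Availability Statement}

All results are analytic. No data were produced or analyzed.

\appendix

\section{Realizing the Values of $C_\Gamma$}\label{appA}

Consider the lattice
\[
\mathcal F=\{(n_1L_1,n_2L_2,n_3L_3):n_1+n_2+n_3\ \text{even}\}.
\]
Applying the generators of Section~\ref{sec2} shows that the displacements $\gamma\x-\x$ form $\mathcal F$ in each of the following cases.
\begin{itemize}
\item $E_1$: $\Gamma=\mathcal F$.
\item $E_2$: $\cL=\langle L_1\pm iL_2\rangle$, $h=L_3$, $\x=(L_1/2,0,0)$.
\item $E_7$: the same $\cL$, $w=L_1$, $\xi=0$, $c=2L_3$, $\x=(0,0,L_3/2)$.
\item $E_9$: $\cL=\langle2L_1,2iL_2\rangle$, $w=L_1$, $\xi=iL_2$, $c=L_3$, $\x=(0,0,L_3/2)$.
\item $E_6$ and $E_{10}$: $\x=(0,L_2/2,0)$.
\item $E_8$: $\x=(L_1/2,L_2/2,0)$.
\end{itemize}
The shortest vectors of $\mathcal F$ are among those of squared length $4L_i^2$ (two for each $i$) and $L_i^2+L_j^2$ (four for each pair). With $L_1=1$, the choices
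\[
(L_2^2,L_3^2)=(4,4),(1,4),(3,4),(2,2),(3,3),(1,1)
\]
give $C_\Gamma=2,4,6,8,10,12$. The last is face-centered cubic.

For $E_3$ take the square lattice $\cL$ of side $1$, and for $E_4$ and $E_5$ the triangular one. The images lie in layers at heights $nh$. The layer $n=1$ is offset by $v=(e^{i\theta}-1)\zeta$, which is arbitrary, and the layer $n=-1$ contributes the same distances. Let $D$ be the distance from $v$ to $\cL$, attained $j$ times. At a lattice point, an edge midpoint, a triangle center and a square center, $(D^2,j)$ equals $(0,1)$, $(\frac14,2)$, $(\frac13,3)$ and $(\frac12,4)$.

Taking $h^2=\frac12$ and $j=1,2$ gives $C_\Gamma=2,4$. Taking $h^2=1-D^2$ gives $C_\Gamma=4+2j=6,8,12$ for the square lattice and $C_\Gamma=6+2j=8,10,12$ for the triangular one. The triangular lattice with $h>1$ gives $6$. The square lattice with $\zeta=\frac12$ and $h^2=\frac16$ gives $8+2=10$, from the layers $n=\pm1,\pm2$.

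Finally, the images are face-centered cubic for $E_3$ with $\zeta=\frac12$ and $h^2=\frac12$, and for $E_4$ with $v$ at a triangle center and $h^2=\frac23$.

\section{Proofs of the Lemmas}\label{appB}

For $\gamma$ not a translation, put $\rho_\gamma=h_\gamma/s_\gamma$.

\medskip\noindent\textbf{Lemma I:} \emph{Let $\Gamma$ be of class S, G or D. Then $\rho_\gamma$ attains its minimum. Let $\gamma_0$ be a minimizer, and let $J$ be the half-turn about $\Pi_{\gamma_0}$ if this is a line, or the reflection in it if it is a plane. Then $F(\kappa,J\x)=F(\kappa,\x)$. Any member of $\cQ(\Gamma)$ proportional to $q_{\gamma_0}$ equals $q_{\gamma_0}$.}

\smallskip\noindent\textbf{Proof:} For the invariance of $F$ it suffices that $J$ normalizes $\Gamma$. Note also that proportional polynomials~\eqref{q} have the same $\rho_\gamma$, and are equal if they also have the same $s_\gamma$.

In class S, an element $tS^n$ with $t\in\cL$ has $\rho_\gamma=|n|h/(2|\sin(n\theta/2)|)$. Since $|\sin(n\theta/2)|<|n|\sin(\theta/2)$ for $|n|\ge2$, the minimizers are the elements with $n=\pm1$, which all have the same $s_\gamma$. The group is generated by $\cL$ and $\gamma_0$. The half-turn $J$ commutes with $\gamma_0$ and sends $t$ to $-t$, so it normalizes $\Gamma$.

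In classes G and D, every non-translation has $s_\gamma=2$, and $\gamma^2$ is a translation of length $2h_\gamma$. The minimum is therefore attained. The element $\gamma_0$ is $J$ followed by a translation $\mathbf w$, with $2\mathbf w\in\Gamma$, so it suffices that $\mathbf w$ normalizes $\Gamma$. Conjugation by $\mathbf w$ multiplies an element with linear part $A$ by the translation $\mathbf w-A\mathbf w$. In class G this vanishes. In class D it is the projection of $2\mathbf w$ on a coordinate subspace, and so belongs to $\Gamma$. $\Box$

\medskip\noindent\textbf{Lemma II:} \emph{Under the hypotheses of the Theorem, $g_R=g_R'$ and $\cQ(\Gamma)=\cQ(\Gamma')$.}

\smallskip\noindent\textbf{Proof:} Primes refer to $\Gamma'$. By analyticity, $\kappa(\x)=\kappa'(\x)$ on $\R^3$. Let $\rho$ be the least $\rho_\gamma$ over both groups. Exchanging the groups if necessary, we assume that it is attained by $\gamma_0\in\Gamma$. We write $q_0$, $s_0$, $\Pi$ for the data of $\gamma_0$.

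\smallskip\emph{Step 1: Choice of a complex path.} For $\x_0\in\Pi$ and a unit vector $\uu\perp\Pi$,
\[
q_0(\x_0+t\uu)=s_0^2(\rho^2+t^2),
\]
so $q_0$ vanishes at $\x_*=\x_0+i\rho\uu$.

Suppose that a real polynomial $p$ of degree at most two vanishes at $\x_*$ for all $(\x_0,\uu)$. Then $p(\x_0+t\uu)=b\,(\rho^2+t^2)$. The coefficient of $t^2$ shows that $b$ depends only on $\uu$, and the constant term shows that it depends only on $\x_0$. Hence $b$ is constant and $p\in\R q_0$.

For any other $p$, the pairs with $p(\x_*)=0$ form a set of measure zero, by analyticity. (If $\Pi$ is a plane, the two choices of $\uu$ give conjugate values.) As the groups are countable, we can fix $(\x_0,\uu)$ such that, for all $q,\tilde q\in\cQ(\Gamma)\cup\cQ(\Gamma')\cup\{0\}$,
\begin{equation}\label{generic}
q(\x_*)=\tilde q(\x_*)\ \Longrightarrow\ q-\tilde q\in\R q_0 .
\end{equation}

For $|\im t|\le\rho$ and $\gamma$ in either group,
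\[
\re q_\gamma(\x_0+t\uu)\ge h_\gamma^2-s_\gamma^2(\im t)^2\ge0,
\]
and the last inequality is strict if $|\im t|<\rho$. By Eq.~\eqref{cplx} there is a constant $B$, independent of $\gamma$, with
\begin{equation}\label{B}
\Bigl|\sqrt{q_\gamma(\x_0+t\uu)}-d_\gamma(\x_0)\Bigr|\le B\qquad(|t|\le\rho).
\end{equation}
Together with Eq.~\eqref{count}, this shows that $F(\kappa,\x_0+t\uu)$ and $F'(\kappa,\x_0+t\uu)$ are holomorphic for $\re\kappa>0$ and $|t|<\rho$. For real $\kappa>0$ and $-\rho<\tau<\rho$, define
\[
\Phi(\kappa,\tau)=\kappa-\alpha-F(\kappa,\x_0+i\tau\uu),
\]
and likewise $\Phi'$. By Lemma I, $F$ is even in $t$. It is real for real $t$, so $\Phi$ is real. We do not need $\Phi'$ to be real.

\smallskip\emph{Step 2: Location of the zeros of $\Phi$.} Put $d=s_0\sqrt{\rho^2-\tau^2}$, and separate the polynomials proportional to $q_0$:
\begin{equation}\label{split}
F=\nu\frac{e^{-\kappa d}}{d}+R,\qquad F'=\nu'\frac{e^{-\beta\kappa d}}{\beta d}+R' .
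\end{equation}
Here $\nu>0$ is the multiplicity of $q_0$ in $\cQ(\Gamma)$. An element of $\Gamma'$ whose polynomial is proportional to $q_0$ minimizes $\rho_\gamma$ in $\Gamma'$. By Lemma I there is thus at most one such polynomial $\beta^2q_0$, with $\beta>0$ and multiplicity $\nu'$. If there is none, we set $\nu'=0$ and $\beta=1$.

By Eq.~\eqref{generic}, no polynomial occurring in $R$ or $R'$ vanishes at $\x_*$. For each of them, $\re\sqrt q$ is continuous and positive on $0\le\tau\le\rho$. By Eqs.~\eqref{B} and~\eqref{count} these functions have a common lower bound $\epsilon>0$. Uniformly in $\tau$, therefore, $R$ and $R'$ are bounded when $\kappa$ is bounded away from zero, and
\begin{equation}\label{decay}
R,\ R',\ \partial_\kappa R=O(e^{-\epsilon\kappa})\qquad(\kappa\to\infty).
\end{equation}

As $\kappa\to0$, $R\to+\infty$ uniformly in $\tau$. Indeed, for small $\kappa$ and large $d_\gamma(\x_0)$, Eq.~\eqref{B} shows that the term of $\gamma$ has real part at least $e^{-\kappa d_\gamma(\x_0)}/[2d_\gamma(\x_0)]$. The finitely many other terms are bounded by $1/\epsilon$. Moreover $\sum_\gamma1/d_\gamma(\x_0)$ diverges, since $d_{\gamma^n}\le|n|d_\gamma$.

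Consequently there are constants $\kappa_1,K>0$ such that every zero of $\Phi$ with $0\le\tau<\rho$ satisfies $|R|\le K$ and
\begin{equation}\label{confine}
\kappa_1\le\kappa\le\alpha+K+\nu/d,\qquad \nu e^{-\kappa d}/d\le\kappa+K .
\end{equation}
The second inequality forces all zeros to tend to infinity as $\tau\to\rho$.

\smallskip\emph{Step 3: The common level reaches $\tau=\rho$.} Let $Z$ be the set where $\Phi=\Phi'=0$. It is a real-analytic subset of $(0,\infty)\times(-\rho,\rho)$ of dimension at most one. Such a set is a locally finite graph~\cite{Loj} in which an even number of edges meet at every vertex~\cite{Sullivan}. We use this as in analytic bifurcation theory~\cite{BT}.

On $\tau=0$, $\Phi$ has a single zero, and $\partial_\kappa\Phi\ge1$ there. The common level $\kappa(\x_0+t\uu)$ is real analytic and even in $t$. Its continuation to small $t=i\tau$ is therefore real, and it solves both equations. Near this zero, $Z$ is thus a smooth arc crossing $\tau=0$.

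Suppose that $Z$ misses a line $\tau=\tau_1$, with $0<\tau_1<\rho$. By Eq.~\eqref{confine}, the part of $Z$ with $0\le\tau\le\tau_1$ is compact. It is then a finite graph with exactly one vertex of odd degree, the one on $\tau=0$. This is impossible, since the sum of the degrees is even. Hence $Z$ meets every such line.

By Eq.~\eqref{decay}, $\partial_\kappa\Phi=1+\nu e^{-\kappa d}-\partial_\kappa R$ is positive for large $\kappa$. For $\tau$ near $\rho$, $\Phi$ therefore has exactly one zero $\kappa(\tau)$. It is continuous, tends to infinity, and is also a zero of $\Phi'$. All limits below are taken along this curve, on which $\kappa$ takes every sufficiently large value.

\smallskip\emph{Step 4: The singular terms.} With $\sigma=\kappa d$, the two equations read
\begin{align}
\sigma-\nu e^{-\sigma}-\alpha d&=dR,\label{s1}\\
\sigma-(\nu'/\beta)e^{-\beta\sigma}-\alpha'd&=dR'.\label{s2}
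\end{align}
Equation~\eqref{s1} gives $\sigma\to\omega$, where $\omega>0$ solves $\omega e^\omega=\nu$. Thus $\kappa\sim\omega/d$, and $R$ and $R'$ vanish faster than any power of $d$. The same equation then gives $\sigma-\omega\sim\alpha d/(1+\omega)$.

Eliminating the terms $\alpha d$ and $\alpha'd$, we find that
\[
(\alpha'-\alpha)\sigma-\alpha'\nu e^{-\sigma}+\alpha(\nu'/\beta)e^{-\beta\sigma}
\]
vanishes faster than any power of $\sigma-\omega$. This entire function of $\sigma$ is therefore zero. It follows that $\alpha'=\alpha$, $\beta=1$ and $\nu'=\nu$, and hence that $R=R'$ along the curve.

\smallskip\emph{Step 5: The remaining terms.} Let $f(\kappa,q)=e^{-\kappa\sqrt q}/\sqrt q$, and let $n(q)$ be the multiplicity of $q$ in $\cQ(\Gamma)$ minus its multiplicity in $\cQ(\Gamma')$. Along the curve,
\begin{equation}\label{diff}
\sum_{q\notin\R q_0}n(q)\,f\bigl(\kappa,q(\x_0+i\tau\uu)\bigr)=0 .
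\end{equation}
Suppose that some $n(q)\ne0$. Among these $q$, let $\mu>0$ be the least value of $\re\sqrt{q(\x_*)}$. By Eqs.~\eqref{B} and~\eqref{count}, finitely many $q$ attain it, and the others contribute $O(e^{-(\mu+\epsilon_1)\kappa})$ in total, for some $\epsilon_1>0$.

Group the minimizing polynomials by the value $\delta=\sqrt{q(\x_*)}$. By Eq.~\eqref{generic}, one group consists of polynomials $p+c_jq_0$ with distinct real $c_j$, where $p$ is one of its members. Call their weights $n_j\ne0$. The Vandermonde determinant of the $c_j$ is nonzero, so there is a least $k\ge0$ for which
\[
M_k=\sum_jn_jc_j^k\ne0 .
\]
Along the curve, $q_0=d^2\sim\omega^2/\kappa^2$ and $\rho-\tau=O(\kappa^{-2})$, so $p=\delta^2+O(\kappa^{-2})$. For any argument $q=\delta^2+O(\kappa^{-2})$ and any fixed $l\ge0$,
\[
\partial_q^lf=\Bigl(-\frac{\kappa}{2\delta}\Bigr)^l\frac{e^{-\kappa\delta}}{\delta}\,[1+O(\kappa^{-1})].
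\]
Taylor's formula about $p$, in the increments $c_jd^2$, now shows that the group contributes
\begin{equation}\label{group}
\frac{M_k}{k!\,\delta}\Bigl(-\frac{\omega^2}{2\delta\kappa}\Bigr)^ke^{-\kappa\delta}\,[1+o(1)] .
\end{equation}

Let $k_0$ be the least $k$ over all groups, and multiply Eq.~\eqref{diff} by $\kappa^{k_0}e^{\mu\kappa}$. We obtain
\[
\sum_\delta b_\delta\,e^{-i\kappa\im\delta}\to0\qquad(\kappa\to\infty),
\]
where the sum is finite and nonempty and all $b_\delta\ne0$. The frequencies $\im\delta$ are distinct, because every $\delta$ has real part $\mu$. The mean square of this sum over $\kappa$ is $\sum|b_\delta|^2>0$, a contradiction. Hence every $n(q)$ vanishes. $\Box$

\medskip\noindent\textbf{Lemma III:} \emph{If $\Gamma$ is not of class T, then $\cQ(\Gamma)$ determines $\R^3/\Gamma$ up to isometry.}

\smallskip\noindent\textbf{Proof:} A nonconstant $q_\gamma$ determines $\Pi_\gamma$, $h_\gamma$ and $s_\gamma$. The class is S if all the $\Pi_\gamma$ are parallel lines, G if they are all parallel planes, and D otherwise. We recover the parameters of Section~\ref{sec2} in each case.

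\smallskip\emph{Class S.} The least advance of a corkscrew motion is $h$, and the corresponding $s_\gamma$ gives $\theta$. The axes with this advance meet the $\zeta$ plane in $(1-e^{i\theta})^{-1}\cL$. This gives $\cL$ up to a rotation.

\smallskip\emph{Class G.} Take any glide plane as $z=0$. If it is the only one, the optional translation is absent. Otherwise the planes have spacing $c/2$. The polynomials belonging to $z=0$ give the lengths, with multiplicities, of the vectors in $w+\cL$. Call these vectors of the lattice $\mathcal N=\cL\cup(w+\cL)$ odd, and the others even. The growth of their number gives the rank and covolume of $\mathcal N$.

A shortest odd vector $\mathbf a$ is primitive, so in rank one it generates $\mathcal N$. In rank two, the odd vectors parallel to $\mathbf a$ are its odd multiples. Deleting their lengths, we find the length of a shortest odd vector $\mathbf b$ not parallel to $\mathbf a$.

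We claim that $\mathbf a,\mathbf b$ is a basis. If not, after changing their signs, $\mathcal N$ contains $\mathbf n=\lambda_1\mathbf a+\lambda_2\mathbf b$ with $0\le\lambda_1\le\frac12$ and $0<\lambda_2\le\frac12$. If $\mathbf n$ is odd, then $|\mathbf n|<|\mathbf b|$ contradicts the choice of $\mathbf b$. If $\mathbf n$ is even, then $\mathbf a-\mathbf n$ and $\mathbf b-\mathbf n$ are odd and not parallel to $\mathbf a$. Their lengths add to less than $|\mathbf a|+|\mathbf b|\le2|\mathbf b|$, again a contradiction. The covolume now fixes $|\mathbf a\cdot\mathbf b|$, and so the pair $(\cL,w+\cL)$ is determined up to isometry.

It remains to find $\xi$ modulo $\cL$. We have $\xi\in\cL$ exactly when $\Gamma$ has more translations of length at most $c$ than $\cL$ does. This is decided by the constant polynomials. If $\xi\notin\cL$, then $\cL$ has rank two, and $w+\xi$ lies in one of the two nonzero classes of $\frac12\cL/\cL$ other than that of $w$. The plane $z=c/2$ gives the least length in this class.

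This identifies the class, unless both classes have the same least length. In that case we use Selling's reduction~\cite{CS}: $\frac12\cL$ is generated by shortest vectors $v_1,v_2,v_3$ of the three nonzero classes, with $v_1+v_2+v_3=0$. Let $v_3$ represent $w$, so that $|v_1|=|v_2|$. Exchanging $v_1$ and $v_2$ is then an isometry preserving $\cL$ and $w+\cL$, and the two choices give isometric spaces.

\smallskip\emph{Class D.} Only $E_6$ has no glide plane. The least advances in its three directions are $L_1,L_2,L_3$. Their order is immaterial, since relabeling the coordinates and shifting the origin permutes them.

In the other three spaces, the corkscrew axes are parallel to the $z$ axis and their least advance is $L_3$. The glide planes are $x\in L_1\Z$ and $y\in L_2\Z$, except that in $E_{15}$ the second family is a single plane. This identifies $E_{15}$ and its parameters.

In $E_8$ the axes lie in planes of the second family and in none of the first. In $E_{10}$ they lie in no glide plane. There the second family is singled out because its shortest glide $L_1$ equals the spacing of the first, while the shortest glide $\sqrt{L_2^2+L_3^2}$ of the first exceeds the spacing $L_2$ of the second. In both cases the spacings give $L_1$ and $L_2$. $\Box$

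\medskip\noindent\textbf{Lemma IV:} \emph{Let $U\subset\R^n$ be open and connected, and let $P$ be a manifold of dimension $r$. Let $\Delta(p,\x)$ be smooth on $P\times U$ and real analytic in $\x$. If $N>r$, then almost every $(\x_1,\dots,\x_N)\in U^N$ has this property: for every $p$, the equations $\Delta(p,\x_i)=0$, $i=1,\dots,N$, imply $\Delta(p,\cdot)\equiv0$.}

This is the dimension count of Sontag~\cite{Sontag}, and we include the argument for completeness.

\smallskip\noindent\textbf{Proof:} Suppose that $\Delta(p,\cdot)\not\equiv0$ vanishes at every $\x_i$. Each zero has finite order. At each $\x_i$, therefore, some $\x$-derivative of $\Delta$, possibly of order zero, vanishes and has nonzero $\x$-gradient. For each of the countably many choices of derivatives, these $N$ conditions define a submanifold of $P\times U^N$ of dimension $r+(n-1)N<nN$. Its projection to $U^N$ has measure zero. $\Box$

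\smallskip
In Section~\ref{sec4}, $\Delta$ is the candidate level minus the true one, with $n=3$ for positions and $n=1$ for epochs. It is smooth because the image sum and its derivatives converge locally uniformly in the parameters.

\begin{thebibliography}{99}
\bibitem{LL} M. Lachi\`eze-Rey and J.-P. Luminet, Phys. Rep. \textbf{254}, 135 (1995).
\bibitem{Riazuelo} A. Riazuelo, J. Weeks, J.-P. Uzan, R. Lehoucq, and J.-P. Luminet, Phys. Rev. D \textbf{69}, 103518 (2004).
\bibitem{Cornish} N. J. Cornish, D. N. Spergel, and G. D. Starkman, Class. Quantum Grav. \textbf{15}, 2657 (1998).
\bibitem{COMPACT} Y. Akrami \emph{et al.} (COMPACT), Phys. Rev. Lett. \textbf{132}, 171501 (2024).
\bibitem{Floratos} E. G. Floratos and G. K. Leontaris, JCAP \textbf{04}, 024 (2012).
\bibitem{Negro} A. Negro \emph{et al.}, arXiv:2603.12319.
\bibitem{Luscher} M. L\"uscher, Commun. Math. Phys. \textbf{104}, 177 (1986).
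\bibitem{Konig} S. K\"onig, D. Lee, and H.-W. Hammer, arXiv:1109.4577.
\bibitem{PP} E. A. Paraskevas and L. Perivolaropoulos, \emph{Probing the Universe's topology through a quantum system?}, arXiv:2505.08603.
\bibitem{Schiemann} A. Schiemann, Math. Ann. \textbf{308}, 507 (1997).
\bibitem{RC} J. P. Rossetti and J. H. Conway, \emph{Hearing the platycosms}, arXiv:math/0311470.
\bibitem{DR} P. G. Doyle and J. P. Rossetti, Geom. Topol. \textbf{8}, 1227 (2004).
\bibitem{WX} E. L. Wyman and Y. Xi, arXiv:2304.04659.
\bibitem{WWX} F. Wang, E. L. Wyman, and Y. Xi, arXiv:2307.06224.
\bibitem{LU} M. Lassas and G. Uhlmann, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{34}, 771 (2001).
\bibitem{Liu} X. Liu, arXiv:2610.08011.
\bibitem{ZQC} M. Zhao, J. Qi, and X. Chen, arXiv:2407.17223.
\bibitem{Wolf} J. A. Wolf, \emph{Spaces of Constant Curvature}, 6th ed. (AMS Chelsea, 2011), Sec. 3.5.
\bibitem{CR} J. H. Conway and J. P. Rossetti, \emph{Describing the platycosms}, arXiv:math/0311476.
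\bibitem{Albeverio} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed. (AMS Chelsea, 2005).
\bibitem{AET} B. Altunkaynak, F. Erman, and O. T. Turgut, arXiv:hep-th/0607126.
\bibitem{BGP} J. Br\"uning, V. Geyler, and K. Pankrashkin, Rev. Math. Phys. \textbf{20}, 1 (2008).
\bibitem{EM} P. Exner and A. Mantile, arXiv:0711.4247.
\bibitem{SvdW} K. Sch\"utte and B. L. van der Waerden, Math. Ann. \textbf{125}, 325 (1953).
\bibitem{Loj} S. {\L}ojasiewicz, Ann. Scuola Norm. Sup. Pisa \textbf{18}, 449 (1964).
\bibitem{Sullivan} D. Sullivan, \emph{Combinatorial invariants of analytic spaces}, in Lecture Notes in Mathematics, Vol. 192 (Springer, 1971), p. 165.
\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation} (Princeton University Press, 2003).
\bibitem{CS} J. H. Conway and N. J. A. Sloane, Proc. R. Soc. Lond. A \textbf{436}, 55 (1992).
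\bibitem{Sontag} E. D. Sontag, \emph{For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification}, arXiv:math/0111135.
\end{thebibliography}

\end{document}
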